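# Sharp convergence rates for the coordinate-wise minimizing movement scheme for the Vlasov–Fokker–Planck equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park proved that his variational splitting scheme for the Vlasov–Fokker–Planck equation converges narrowly, without a rate, for Lipschitz forces and data of finite free energy. For the same forces and every initial measure with finite second moment, we determine the order of the error in the Wasserstein distance. It is $\sqrt h$ uniformly on bounded time intervals, $h\log(1/h)$ at positive times, and $h$ for data of finite Fisher information. All three orders are optimal. We also prove hypoelliptic smoothing for the scheme, convergence in $L^1$ and of the free energy, and first-order convergence for the unregularized Coulomb interaction.

## 1. Introduction and results

Write $z=(x,v)\in\mathbb R^{2d}$. For $\mu\in\mathcal P_2(\mathbb R^{2d})$, let $\varrho[\mu]$ be its $x$-marginal, $\mu^x$ its conditional laws, and $F[\mu]=\nabla V+\nabla W*\varrho[\mu]$, where $W$ is even. For $\alpha>0$ consider
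$$\partial_tf+v\cdot\nabla_xf-F[f]\cdot\nabla_vf=\alpha\nabla_v\cdot(vf+\nabla_vf),\qquad f_0=\mu_0. \tag{1}$$
If $\nabla V$ and $\nabla W$ are Lipschitz, the unique weak solution $f_t$ is the law of the solution of
$$dX_t=Y_t\,dt,\qquad dY_t=-\big(F[f_t](X_t)+\alpha Y_t\big)dt+\sqrt{2\alpha}\,dB_t \tag{2}$$
(see [Me]). The entropy and the free energy are
$$\mathcal U(\mu)=\int\mu\log\mu,\qquad \mathcal H(\mu)=\mathcal U(\mu)+\int\Big(\tfrac12|v|^2+V+\tfrac12W*\varrho[\mu]\Big)d\mu .$$
The Fisher information $I(\mu)=4\int|\nabla\sqrt\mu|^2$ splits as $I_x(\mu)+I_v(\mu)$.

Fix a step $0<h\le\min\{1,1/(2\alpha)\}$ and put $t_n=nh$, $F_n=F[\mu_n]$, and $S(x,v)=(x+hv,v)$. Park's scheme [P] sets $\mu_{n+1}=S_\#\rho_{n+1}$, where $\varrho[\rho_{n+1}]=\varrho[\mu_n]$ and
$$\rho_{n+1}^x=\operatorname*{argmin}_{g\in\mathcal P_2(\mathbb R^d)}\Big\{\frac{W_2^2(\mu_n^x,g)}{2h}+\int\Big(F_n(x)\cdot v+\frac\alpha2|v|^2\Big)dg+\alpha\,\mathcal U(g)\Big\}. \tag{3}$$
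This is the fibrewise form of the scheme [P, Remark 5.2]. It agrees with the original form when $\mathcal H(\mu_0)<\infty$, and it is defined for every $\mu_0\in\mathcal P_2$.

### Previous results

The main theorem of [P] (Theorem 7.4) assumes that $\nabla V,\nabla W$ are Lipschitz, that $\mathcal H(\mu_0)<\infty$, and that either $\inf\mathcal H>-\infty$ or $I_v(\mu_0)<\infty$. It asserts narrow convergence at each time.

Related variational schemes were studied in [HJ, CG, DPZ, ADR]. Adams, Duong and dos Reis [ADR] treat a regularized Coulomb kernel and leave singular kernels open for their scheme. Recently Brigati, Carlier, Dolbeault and Quattrocchi [BCDQ] proved subsequential convergence in space-time $L^1$ for a kinetic JKO scheme with no force field, allowing nonlinear diffusion. To my knowledge, no convergence rate is known for any of these schemes.

For convex gradient flows, [AGS, Chapter 4] gives order $1/2$ for data of finite energy and order $1$ for data of finite slope. That theory does not cover Park's scheme, whose two steps use different metrics.

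### New results

Fix $T\ge1$ and put $E_n=W_2(\mu_n,f_{t_n})$. Constants $C$ depend only on $\alpha,L,T$, and constants $C_d$ may also depend on $d$. Constants $C'$ may depend on all the data, but not on $h$ or $n$.

**Theorem 1.** *Let $\operatorname{Lip}\nabla V+\operatorname{Lip}\nabla W\le L$, let $\mu_0\in\mathcal P_2(\mathbb R^{2d})$ be arbitrary, and put $m=\sqrt d+|\nabla V(0)|+(\int|z|^2d\mu_0)^{1/2}$. For $0<t_n\le T$:*

**(a)** $E_n\le C(\sqrt{dh}+mh)$.

**(b)** $E_n\le Ch\,(\sqrt{I(\mu_0)}+m)$.

**(c)** $E_n\le C_d\,h\,t_n^{-1/2}\log(1+t_n/h)+Cmh$.

**(d)** *If $n\ge2$, then $\mu_n$ has a density, $t_nI_v(\mu_n)+t_n^3I_x(\mu_n)\le Cd$, and*
$$\|\mu_n-f_{t_n}\|_{L^1}^2+|\mathcal H(\mu_n)-\mathcal H(f_{t_n})|\le C\big(\sqrt d\,t_n^{-3/2}+m\big)E_n .$$

**(e)** *The orders in $h$ in (a), (b) and (c) are optimal, including the logarithm.*

If the scheme starts from an approximation $\mu_0^h$ of $\mu_0$, apply the theorem to $\mu_0^h$; the stability of (2) adds $CW_2(\mu_0^h,\mu_0)$ to the Wasserstein error. I do not claim that the $L^1$ rate in (d) is optimal.

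**Corollary 2.** *Suppose in addition that any two solutions of (1) satisfy $W_2(f_t,\tilde f_t)\le Ke^{-\lambda t}W_2(f_0,\tilde f_0)$ for fixed $K,\lambda>0$. Then, for small $h$, $\sup_{t_n\ge1}E_n\le C'h\log(1/h)$. If $I(\mu_0)<\infty$, then $\sup_{n\ge0}E_n\le C'h$.*

This hypothesis holds, for example, for small perturbations of a quadratic confinement [BGM].

**Theorem 3 (Coulomb interaction).** *Let $d\ge2$, $V=0$, and $\nabla W(x)=c\,x/|x|^d$ with $c\in\mathbb R$. Let $\mu_0\in\mathcal P_2$ have a density satisfying $\mu_0\le Me^{-\lambda|v|}$ and $\mu_0^{1/r}\in W^{1,r}$, for some $M,\lambda>0$ and $r\in(d,\infty)$. Suppose that (2) has a solution on $[0,T]$ with $\sup_t\|\varrho[f_t]\|_\infty<\infty$. Then $\max_{t_n\le T}E_n\le C'h$ for all sufficiently small $h$.*

For $d=3$ such a solution exists for every $T$; see Section 7.

### Method

We attach to each velocity step a *defect* $\delta_n$, which measures how far the step is from a Gaussian convolution. The defects are controlled by the dissipation of Fisher information. A discrete hypoelliptic estimate then shows that $\sum_{k\ge n}\delta_k\le Cd/(n+1)$ for all initial data.

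This requires control of $I_x$ as well as $I_v$. The shear turns $\nabla_v$ into $\nabla_v-h\nabla_x$, so it does not preserve $I_v$, contrary to [P, Corollary 4.11]. We use no estimates from [P].

## 2. The entropy step

Put
$$\beta=\frac1{1+\alpha h},\qquad \tau=\alpha\beta h=1-\beta\in\big[\tfrac23\alpha h,\alpha h\big],\qquad G_s=e^{s\Delta_v}.$$
For $\sigma\in\mathcal P_2(\mathbb R^d)$, let $J\sigma$ minimize $W_2^2(\sigma,\cdot)/(2\tau)+\mathcal U$. The minimizer exists, is unique, and depends continuously on $\sigma$ [AGS, Theorem 4.1.2].

Define $\mathcal J$ on $\mathcal P_2(\mathbb R^{2d})$ by applying $J$ to each conditional law and keeping the $x$-marginal. It commutes with translations and with the maps $(x,v)\mapsto(x,v+b(x))$.

Let $K_n(x,v)=(x,\beta(v-hF_n(x)))$, $\Psi_n=K_n\circ S$, and $\rho_0=S^{-1}_\#\mu_0$. Completing the square in (3) gives
$$\nu_n:=(\Psi_n)_\#\rho_n,\qquad \rho_{n+1}=\mathcal J\nu_n,\qquad \mu_n=S_\#\rho_n. \tag{4}$$

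### Structure of the minimizer

Let $g=J\sigma$, and let $\nabla\varphi$ be the Brenier map from $g$ to $\sigma$. The Euler–Lagrange equation [JKO] is $\tau\nabla g=(\nabla\varphi-v)g$. In particular $g\in W^{1,1}$.

On the interior $\Omega$ of the domain of $\varphi$, this equation gives $g=c\exp((\varphi-|v|^2/2)/\tau)$. Outside $\Omega$, $g=0$ a.e. Since $\varphi$ has an affine minorant, for each ball $B$ we have $g\ge c_B>0$ on $B\cap\Omega$. Hence $c_B1_\Omega=\min(g,c_B)\in W^{1,1}(B)$, which forces $\Omega=\mathbb R^d$. Adjusting $\varphi$ by a constant, we obtain
$$\varphi=\tfrac12|v|^2+\tau\log g\ \text{ is finite and convex},\qquad \xi:=\nabla\log g\in L^2(g),\qquad (v+\tau\xi)_\#g=\sigma. \tag{5}$$
Let $A\ge0$ be the absolutely continuous part of $D^2\varphi$, and put $\kappa=(1-\lambda_{\min}(A))_+\in[0,1]$.

We need an integration by parts inequality. Let $H\in C^2$ be convex with bounded Hessian. Let $\psi$ be semiconvex with $\nabla\psi\in L^2(g)$, and let $D^2_{ac}\psi$ be the absolutely continuous part of its Hessian. Then
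$$\int\operatorname{tr}\big(D^2H(\nabla\psi)\,D^2_{ac}\psi\big)\,g\le-\int\nabla H(\nabla\psi)\cdot\xi\,g. \tag{6}$$
To prove this, mollify $\psi$ and integrate by parts against $g$ times a cutoff. The traces are uniformly bounded below and converge a.e. Fatou's lemma removes first the mollification and then the cutoff.

For $\nu\in\mathcal P_2(\mathbb R^{2d})$ and $\bar\nu=\mathcal J\nu$, we regard $\xi,A,\kappa$ as functions of $(x,v)$. In this section $\|\cdot\|$ is the norm of $L^2(\bar\nu)$. Since $\int v\cdot\xi\,d\bar\nu=-d$, (5) gives
$$\int|v|^2d\bar\nu=\int|v|^2d\nu+2d\tau-\tau^2\|\xi\|^2. \tag{7}$$
Define the **defect**
$$\delta(\nu)=2d-\tau\|\xi\|^2-2\int\operatorname{tr}A^{1/2}\,d\bar\nu .$$

**Lemma 4.** *With $\delta=\delta(\nu)$, the following hold.*

(i) $0\le\delta\le2d$, $\ \|\kappa\|^2\le4\delta$, *and* $\tau^2\|\xi\|^4\le4d\delta$.

(ii) $\tau\|\xi_i\|^2\le1$, $\ \|\tau\xi_i^2\|\le6\sqrt\delta$, *and* $\int e^{\tau|\xi|^2/(4d)}d\bar\nu\le\sqrt2$.

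(iii) *If $I(\nu)<\infty$, then* $\delta\le\frac\tau2\big(I_v(\nu)-\|\xi\|^2\big)$.

*Proof.* (i) Apply (6) with $H=|\cdot|^2/2$ and $\psi=\log g$. This gives $\int\operatorname{tr}A\,d\bar\nu\le d(1-y)$, where $y=\tau\|\xi\|^2/d$. Therefore
$$\delta\ge\int\operatorname{tr}(A^{1/2}-\mathrm{Id})^2\,d\bar\nu\ge\tfrac14\|\kappa\|^2.$$
By Jensen's inequality, $\delta\ge d(2-y-2\sqrt{1-y})\ge dy^2/4$. The bound $\delta\le 2d$ is immediate.

(ii) In (6) take $\psi=\log g$ and $H$ a function of the $i$-th coordinate, with $H'(0)=0$ and $H''(s)=\min\{(2j-1)s^{2j-2},R\}$. Letting $R\to\infty$ gives
$$\tau\int\xi_i^{2j}\,d\bar\nu\le(2j-1)\int\kappa\,\xi_i^{2j-2}\,d\bar\nu\qquad(j\ge1).$$
Thus the even moments of $\sqrt\tau\,\xi_i$ are at most those of a standard Gaussian. This proves the first bound and, by convexity of the exponential, the third. The case $j=2$ and Cauchy–Schwarz give $\|\tau\xi_i^2\|\le3\|\kappa\|$.

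(iii) Work on a fibre, with $\sigma=\nu^x$. McCann's Jacobian equation $g=\sigma(\nabla\varphi)\det A$ a.e. [Mc] gives $-\int g\log\det A=\mathcal U(\sigma)-\mathcal U(g)$. Displacement convexity gives the HWI inequality
$$\mathcal U(\sigma)-\mathcal U(g)\le\sqrt{I(\sigma)}\,W_2(\sigma,g), \tag{8}$$
and here $W_2(\sigma,g)=\tau\sqrt{I(g)}$. Since $2(\sqrt a-1)\ge\log a$, the fibre's contribution to $\delta$ is at most
$$\tau\sqrt{I(\sigma)I(g)}-\tau I(g)\le\tfrac\tau2\big(I(\sigma)-I(g)\big).$$
Integrate in $x$. ∎

The next lemma shows that the defects accumulate in the *squared* distance.

**Lemma 5.** *For all $\nu,\eta\in\mathcal P_2(\mathbb R^{2d})$,*
$$W_2^2(\mathcal J\nu,G_\tau\eta)\le W_2^2(\nu,\eta)+\tau\,\delta(\nu).$$

*Proof.* By Kantorovich duality,
$$W_2^2(\nu,\eta)=\int|z|^2d(\nu+\eta)-2\mathsf C(\nu,\eta),\qquad \mathsf C(\nu,\eta)=\inf_{\psi\text{ convex}}\Big(\int\psi^*d\nu+\int\psi\,d\eta\Big).$$
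The infimum may be restricted to smooth $\psi$ whose Hessians are bounded above and below by positive constants. Indeed, add $\varepsilon|z|^2$ to $\psi^*$, then add $\varepsilon|z|^2$ to the resulting $\psi$, and finally mollify.

Fix such a $\psi$. For $0\le s\le\tau$ put
$$\psi_s=G_s\psi,\qquad \phi_s=\psi_s^*,\qquad Q(s)=\int\phi_s(x,v+s\xi)\,d\bar\nu .$$
Let $B=D_v^2\phi_s$. By the Schur complement formula,
$$\partial_s\phi_s=-(\Delta_v\psi_s)(\nabla\phi_s)=-\operatorname{tr}\big[(D^2\phi_s)^{-1}\big]_{vv}\le-\operatorname{tr}B^{-1}.$$
On each fibre, apply (6) to $H=\phi_s(x,\cdot)$ and the convex function $|v|^2/2+s\log g$. The absolutely continuous Hessian of the latter is $A_s=(1-s/\tau)\mathrm{Id}+(s/\tau)A$. With $B$ evaluated at $(x,v+s\xi)$, we get
$$Q'(s)\le-\int\operatorname{tr}(B^{-1}+BA_s)\,d\bar\nu\le-2\int\operatorname{tr}A_s^{1/2}\,d\bar\nu .$$
The last step follows by expanding the squared Frobenius norm of $B^{-1/2}-B^{1/2}A_s^{1/2}$.

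Concavity of the square root now gives $Q(0)\ge Q(\tau)+\tau\big(d+\int\operatorname{tr}A^{1/2}d\bar\nu\big)$. Add $\int\psi\,dG_\tau\eta=\int\psi_\tau\,d\eta$ to both sides and note that $Q(\tau)=\int\psi_\tau^*\,d\nu$. Taking the infimum over $\psi$,
$$\mathsf C(\bar\nu,G_\tau\eta)\ge\mathsf C(\nu,\eta)+\tau\Big(d+\int\operatorname{tr}A^{1/2}d\bar\nu\Big).$$
The claim follows from (7) and the fact that $G_\tau$ increases the second moment by $2d\tau$. ∎

### Monotonicity of directional Fisher information

For $r>1$, let $\mathsf H_r(\mu,\mu')=\big(\int|a^{1/r}-b^{1/r}|^r\big)^{1/r}$, where $a,b$ are the densities with respect to any dominating measure. For $e\in\mathbb R^{2d}$ put
$$N_r(\mu;e)=\sup_{\varepsilon>0}\frac r\varepsilon\,\mathsf H_r\big(\mu,\mu(\cdot-\varepsilon e)\big).$$
This is a seminorm in $e$, possibly infinite. By the difference quotient characterization of Sobolev spaces, it is finite on a basis exactly when $\mu$ has a density with $\mu^{1/r}\in W^{1,r}$. In that case $N_r(\mu;e)=\|e\cdot\nabla\log\mu\|_{L^r(\mu)}$.

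Integrating over fibres and using Lemma 4(ii), we have for every $\nu$
$$N_2(\mathcal J\nu;(0,e_i))\le\tau^{-1/2}. \tag{9}$$

**Lemma 6.** (i) *$N_r(\mathcal J\nu;e)\le N_r(\nu;e)$ for every $e\in\mathbb R^{2d}$.*

(ii) *If $\nu\le Me^{-\lambda|v|}$, then $\mathcal J\nu\le Me^{\tau\lambda^2}e^{-\lambda|v|}$.*

The underlying fact is the $L^1$-contraction principle of Jacobs, Kim and Tong [JKT]. It was combined with homogeneity in [CS] and applied to $x$-translations of a kinetic scheme in [BCDQ]. We give a direct proof that covers singular measures.

*Proof.* For $i=1,2$, let $g_i>0$ be functions, of any mass, such that $\varphi_i=|v|^2/2+\tau\log g_i$ is convex. Put $\sigma_i=(\nabla\varphi_i)_\#g_i$ and
$$O=\{g_1>g_2\}=\{\varphi_1>\varphi_2\},\qquad O^*=\{\varphi_1^*<\varphi_2^*\}.$$
If $v\in O$ and $y=\nabla\varphi_1(v)$, then $\varphi_1^*(y)=y\cdot v-\varphi_1(v)<\varphi_2^*(y)$, so $y\in O^*$. If $y=\nabla\varphi_2(v)\in O^*$, then $\varphi_2(v)=y\cdot v-\varphi_2^*(y)<\varphi_1(v)$, so $v\in O$. Hence
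$$g_1(O)\le\sigma_1(O^*),\qquad \sigma_2(O^*)\le g_2(O). \tag{10}$$

(i) Disintegrate $\nu$ and $c\nu'$, where $c>0$, over a common measure in $x$. Applying (10) on each fibre gives
$$\int(\mathcal J\nu-c\,\mathcal J\nu')_+\le\int(\nu-c\nu')_+ .$$
The same holds for negative parts. The function $\Phi(s)=|s^{1/r}-1|^r$ is convex, and Taylor's formula at $1$ gives
$$|a^{1/r}-b^{1/r}|^r=\int_0^1(cb-a)_+\Phi''(c)\,dc+\int_1^\infty(a-cb)_+\Phi''(c)\,dc .$$
So $\mathcal J$ contracts $\mathsf H_r$. It also commutes with translations, which proves (i).

(ii) Take $g_1=(\mathcal J\nu)(x,\cdot)$ and $g_2=Me^{\tau\lambda^2+\lambda e\cdot v}$, where $e\in\mathbb R^d$ is a unit vector. Then $\sigma_2=Me^{\lambda e\cdot v}\ge\sigma_1$, so (10) gives $g_1(O)\le g_2(O)$. Since $g_1$ is integrable and exceeds $g_2$ on the open set $O$, this set is empty. Minimize over $e$. ∎

## 3. Discrete hypoellipticity

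Write $\delta_n=\delta(\nu_n)$.

**Proposition 7.** *Suppose that $Nh\le T$ and $\operatorname{Lip}F_k\le L$ for $k<N$. Then*
$$\sum_{k<N}\delta_k\le Ch\,I(\mu_0), \tag{11}$$
$$t_nI_v(\mu_n)+t_n^3I_x(\mu_n)\le Cd\qquad(2\le n\le N), \tag{12}$$
$$\sum_{k=n}^{N-1}\delta_k\le\frac{Cd}{n+1}\qquad(0\le n<N). \tag{13}$$

*Proof.* Suppose $I(\rho_n)<\infty$. Write $(p,q)=(\nabla_x,\nabla_v)\log\rho_n$ and $(p',q')=(\nabla\log\nu_n)\circ\Psi_n$. The map $\Psi_n$ is bi-Lipschitz with constant Jacobian $\beta^d$. The chain rule gives
$$q'=(1+\alpha h)(q-hp),\qquad p'=p+h\,DF_n(x+hv)^{\mathsf T}(q-hp). \tag{14}$$
By Lemmas 4(iii) and 6(i),
$$I(\rho_{n+1})+\tfrac2\tau\delta_n\le I(\nu_n)\le(1+Ch)I(\rho_n).$$
Since $I(\rho_0)\le CI(\mu_0)$, this proves (11).

*The first two steps.* Now let $\mu_0$ be arbitrary. Put $\tilde S(x,v)=(x+hv,\beta v)$ and $\tilde\rho=\mathcal J\tilde S_\#\rho_1$. By (9) and Lemma 6(i),
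$$N_2(\tilde\rho;(he_i,\beta e_i))\le N_2(\rho_1;(0,e_i))\le\tau^{-1/2},\qquad N_2(\tilde\rho;(0,e_i))\le\tau^{-1/2}.$$
These directions span $\mathbb R^{2d}$. Thus $\tilde\rho$ has a density, and $I_v(\tilde\rho)+h^2I_x(\tilde\rho)\le5d/\tau$. The measure $\rho_2$ is the image of $\tilde\rho$ under $(x,v)\mapsto(x,v-\beta hF_1(x))$. Therefore
$$I_v(\rho_2)+h^2I_x(\rho_2)\le Cd/h. \tag{15}$$

*Later steps.* We use time weights in the manner of Hérau [H]. For $n\ge2$, let $a_n,b_n,c_n$ be $\sqrt{h/d}$ times the $L^2(\rho_n)$ norms of $q$, $q+\frac{t_n}2p$ and $q-hp$, respectively. The triangle inequality gives
$$c_n\le\big(1+\tfrac2n\big)a_n+\tfrac2nb_n. \tag{16}$$
By (14),
$$q'+\tfrac{t_{n+1}}2p'=\big(1-\tfrac1n\big)\big(q+\tfrac{t_n}2p\big)+\tfrac1nq+h\big(\alpha+\tfrac{t_{n+1}}2DF_n^{\mathsf T}\big)(q-hp).$$
Apply Lemma 6(i) in the directions $(\frac{t_{n+1}}2e_i,e_i)$ and use $h\le T/n$. With $C_0=T(\alpha+TL/2)$, this gives
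$$b_{n+1}\le\big(1-\tfrac1n\big)b_n+\tfrac1n(a_n+C_0c_n). \tag{17}$$
Lemma 4(i) and (iii) give
$$\frac\alpha3a_{n+1}^4\le\frac{2h}{\tau d}\,\delta_n\le(1+\alpha h)^2c_n^2-a_{n+1}^2. \tag{18}$$

Put $\Lambda=2+4C_0$ and $n_0=\lceil2+2\Lambda\rceil$. We claim that, for some $\Gamma=\Gamma(\alpha,L,T)$,
$$a_n\le\Gamma/\sqrt n,\qquad b_n\le\Lambda\Gamma/\sqrt n. \tag{19}$$
For $2\le n\le n_0$ this follows from (15)–(18) if $\Gamma$ is large.

Suppose that (19) holds for some $n\ge n_0$. Then $c_n\le(1+n_0/n)\Gamma/\sqrt n\le2\Gamma/\sqrt n$. By (17),
$$b_{n+1}\le\frac{\Lambda\Gamma}{\sqrt n}\Big(1-\frac1{2n}\Big)\le\frac{\Lambda\Gamma}{\sqrt{n+1}}.$$
By (18) and $h\le T/n$,
$$a_{n+1}^2+\frac\alpha3a_{n+1}^4\le\frac{\Gamma^2}{n+1}\Big(1+\frac{C_1}{n+1}\Big),$$
where $C_1$ does not depend on $\Gamma$. If $\alpha\Gamma^2\ge3C_1$, this forces $a_{n+1}^2\le\Gamma^2/(n+1)$. This proves (19).

Since $I_x(\mu_n)=I_x(\rho_n)$ and $I_v(\mu_n)=dc_n^2/h$, estimate (12) follows. Finally, (16), (18) and (19) give
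$$\delta_k\le\frac{\tau d}{2h}\big(a_k^2-a_{k+1}^2+Ck^{-2}\big)\qquad(k\ge2).$$
Summing, and using $\delta_0,\delta_1\le2d$, proves (13). ∎

## 4. Proof of Theorem 1(a) and (b)

Keep the fields $F_k$ produced by the scheme fixed, and consider the Markov chain
$$Z_{k+1}=\Psi_k(Z_k)+(0,\sqrt{2\tau}\,\gamma_k), \tag{20}$$
where the $\gamma_k$ are independent standard Gaussians. Let $P_{k,n}$ be its transition operators. Put $\eta_n=P_{0,n}^*\rho_0$ and $D_n=W_2(\rho_n,\eta_n)$. Since $\operatorname{Lip}\Psi_k\le1+Ch$, iterating Lemma 5 gives
$$W_2^2(\rho_n,P_{l,n}^*\rho_l)\le Ch\sum_{k=l}^{n-1}\delta_k. \tag{21}$$

It remains to compare the chain with (2). In this section $\|\cdot\|$ is the $L^2$ norm of a random variable.

**Lemma 8.** *Let $Nh\le T$ and $\bar m\ge\sqrt d$. Suppose that, for $k<N$ and $t\le T$,*
$$\operatorname{Lip}F_k\le L,\qquad \|F_k-F[f_t]\|_{L^2(f_t)}\le L\,W_2(\varrho[\mu_k],\varrho[f_t]),\qquad \|Y_t\|+\|F[f_t](X_t)\|\le\bar m.$$
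*Then $E_n\le C\big(D_n+h\sum_{k<n}D_k+\bar mh\big)$ for $n\le N$.*

*Proof.* Let $(x_0,y_0)=(X_0,Y_0)$ and
$$y_{k+1}=\beta(y_k-hF_k(x_k))+\sqrt{2\alpha\beta}\,(B_{t_{k+1}}-B_{t_k}),\qquad x_{k+1}=x_k+hy_{k+1}.$$
Then $(x_n,y_n)$ has law $S_\#\eta_n$. Summing the recursion and integrating (2), we find
$$y_n=Y_0-\alpha(x_n-X_0)-h\sum_{k<n}F_k(x_k)+\sqrt{2\alpha(1+\alpha h)}\,B_{t_n},$$
$$Y_{t_n}=Y_0-\alpha(X_{t_n}-X_0)-\int_0^{t_n}F[f_s](X_s)\,ds+\sqrt{2\alpha}\,B_{t_n}.$$
Put $e_n^x=\|x_n-X_{t_n}\|$ and $e_n^y=\|y_n-Y_{t_n}\|$. For $s\in[t_k,t_{k+1}]$ we have $\|X_s-X_{t_k}\|\le\bar mh$, so
$$\|F[f_s](X_s)-F_k(x_k)\|\le L(E_k+e_k^x+2\bar mh).$$
Moreover,
$$X_{t_n}-X_0-h\sum_{k=1}^nY_{t_k}=-\int_0^{t_n}\big(s-h\lfloor s/h\rfloor\big)\,dY_s,$$
and this has norm at most $C\bar mh$ by (2) and Itô's isometry. Consequently
$$e_n^x\le h\sum_{k=1}^ne_k^y+C\bar mh,\qquad e_n^y\le\alpha e_n^x+Lh\sum_{k<n}(e_k^x+E_k)+C\bar mh.$$
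As $\alpha h\le1/2$, the discrete Gronwall lemma gives $e_n^x+e_n^y\le C\bar mh+Ch\sum_{k<n}E_k$. Since $E_n\le2D_n+e_n^x+e_n^y$, a second application finishes the proof. ∎

Under the hypotheses of Theorem 1, the standard moment bound for (2) shows that Lemma 8 applies with $\bar m=Cm$. By (21), (13) and (11),
$$D_n\le C\sqrt{dh}\qquad\text{and}\qquad D_n\le Ch\sqrt{I(\mu_0)}.$$
This proves (a) and (b).

## 5. Proof of Theorem 1(c)

Errors made in the first steps are damped by the later diffusion. The next lemma quantifies this.

**Lemma 9.** *There is $n_1=n_1(\alpha,L,T,d)$ such that, if $n-k\ge n_1$ and $t=(n-k)h\le T$, then for every $\nu\in\mathcal P_2$,*
$$W_2\big(P_{k,n}^*\mathcal J\nu,\;P_{k,n}^*G_\tau\nu\big)\le C_d\frac h{\sqrt t}\Big(\sqrt{\delta(\nu)}+\frac ht\Big).$$

*Proof.* In this proof $C$ may depend on $d$. We use only that the $F_j$ are $L$-Lipschitz, so by mollification we may assume that they are smooth with bounded derivatives.

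*Step 1: smoothing by the chain.* We use coupling by change of measure, as Guillin and Wang [GW] do in continuous time. For $2\le l\le n-k$ put
$$\mathsf a_i=hi\,\frac{(l-i)(l+1-i)}{l(l-1)},\qquad \mathsf b_i=\frac{\mathsf a_{i+1}-\mathsf a_i}h.$$
Then $(\mathsf a_0,\mathsf b_0)=(0,1)$ and $(\mathsf a_l,\mathsf b_l)=(0,0)$. For $0\le i<l$ we have $|\mathsf a_i|\le Clh$, $|\mathsf b_i|\le C$ and $|\mathsf b_{i+1}-\mathsf b_i|\le C/l$.

Start (20) at $Z_k=(x,v)$ and fix $w\in\mathbb R^d$. The process $Z_{k+i}+(\mathsf a_iw,\mathsf b_iw)$ solves (20) with noise $\gamma_{k+i}+\theta_i$, where
$$\sqrt{2\tau}\,\theta_i=(\mathsf b_{i+1}-\beta\mathsf b_i)w+\beta h\big[F_{k+i}(x'+\mathsf a_{i+1}w)-F_{k+i}(x')\big]$$
and $x'$ is the position component of $S(Z_{k+i})$. The shifts $\theta_i$ are predictable, and $\sum_{i<l}|\theta_i|^2\le C|w|^2/(lh)$. Girsanov's formula gives, for bounded $\phi$,
$$P_{k,k+l}\phi(x,v+w)=\mathbb E[\phi(Z_{k+l})\mathcal E],\qquad \mathcal E=\exp\Big(-\sum_{i<l}\theta_i\cdot\gamma_{k+i}-\tfrac12\sum_{i<l}|\theta_i|^2\Big).$$
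Here $\|\mathcal E\|_{L^4}\le e^{C|w|^2/(lh)}$, and $\|\mathcal E-1\|_{L^3}\le C|w|/\sqrt{lh}$ for small $w$. By Hölder's inequality,
$$|\nabla_vP_{k,k+l}\phi|\le\frac C{\sqrt{lh}}\big(P_{k,k+l}|\phi|^{3/2}\big)^{2/3}, \tag{22}$$
$$P_{k,n}|\phi|(x,v+w)\le e^{C|w|^2/t}\big(P_{k,n}|\phi|^{4/3}(x,v)\big)^{3/4}. \tag{23}$$

*Step 2: a second velocity derivative.* Fix $\zeta\in C_c^\infty(\mathbb R^{2d})$ and put
$$u_j=P_{j,n}\zeta,\qquad (p_j,q_j)=(\nabla_xu_j,\nabla_vu_j),\qquad \omega=(P_{k,n}|\nabla\zeta|^2)^{1/2}.$$
Differentiating $u_j=P_{j,j+1}u_{j+1}$ gives
$$p_j=P_{j,j+1}\big[p_{j+1}-\beta hDF_j^{\mathsf T}q_{j+1}\big],\qquad q_j=hp_j+\beta P_{j,j+1}q_{j+1}.$$
Thus $|\nabla u_j|\le CP_{j,n}|\nabla\zeta|$. With $s_l=h(1+\beta+\dots+\beta^{l-1})\le lh$, iteration yields
$$q_k=P_{k,n}\big[\beta^{n-k}q_n+s_{n-k}p_n\big]-\beta h\sum_{l=1}^{n-k}s_l\,P_{k,k+l}\big[DF_{k+l-1}^{\mathsf T}q_{k+l}\big].$$
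Write $q_k=\tilde q+R$, where $R$ is the term with $l=1$. Apply (22) to each term of $\tilde q$, and then Jensen's inequality. This gives
$$\sqrt t\,|\nabla_v\tilde q|+h^{-2}|R|\le C\big(P_{k,n}|\nabla\zeta|^{3/2}\big)^{2/3}.$$
Now use (23) and integrate against the Gaussian kernel of $G_s$. If $n_1$ is large, then for $0\le s\le\tau$ and all $x,v,w$,
$$\sqrt t\,|\nabla_vG_s\tilde q(x,v+w)|+h^{-2}|G_sR(x,v+w)|\le Ce^{C|w|^2/t}\,\omega(x,v). \tag{24}$$

*Step 3: the weak error.* Let $\bar\nu=\mathcal J\nu$ and $\delta=\delta(\nu)$, and let $\|\cdot\|$ be the norm of $L^2(\bar\nu)$. By (5) and an integration by parts,
$$\int u_k\,d(G_\tau\nu-\bar\nu)=\int_0^\tau\!\!\int\xi\cdot\big[G_\tau q_k(x,v+s\xi)-G_sq_k(x,v)\big]d\bar\nu\,ds=T_0+T_1+T_2.$$
Here $T_0$ is the contribution of $R$, and
$$T_1=\int_0^\tau\!\!\int\xi\cdot\big[G_\tau\tilde q(x,v+s\xi)-G_\tau\tilde q(x,v)\big]d\bar\nu\,ds,\qquad T_2=\int_0^\tau s\int\xi\cdot\Delta_vG_s\tilde q\,d\bar\nu\,ds.$$
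We show that each term is bounded in absolute value by $C\varepsilon\|\omega\|$, where $\varepsilon=ht^{-1/2}(\sqrt\delta+h/t)$.

Let $\Theta=\exp(C\tau^2|\xi|^2/t)$. For large $n_1$, Lemma 4(ii) gives $\|(1+\tau|\xi|^2)^2\Theta\|\le C$. By (24),
$$|T_0|\le C\tau h^2\,\||\xi|\Theta\|\,\|\omega\|\le Ch^{5/2}\|\omega\|\le C\varepsilon\|\omega\|.$$
Next, $\Theta\le1+C(\tau/t)\,\tau|\xi|^2\Theta$. Together with (24) and the fourth-moment bound in Lemma 4(ii), this gives
$$|T_1|\le C\tau t^{-1/2}\,\|\tau|\xi|^2\Theta\|\,\|\omega\|\le C\varepsilon\|\omega\|.$$

For $T_2$, fix $s$ and a fibre $g=\bar\nu^x$. Put $\Phi=\nabla_vG_s\tilde q(x,\cdot)$ and
$$\chi(v)=\sup_{v'}|\Phi(v')|\big(1-|v-v'|/\sqrt t\big)_+ .$$
The function $\chi$ is bounded and Lipschitz. By (24), $|\Phi|\le\chi\le C\omega/\sqrt t$ and $|\nabla\chi|\le C\omega/t$.

By (5), $\Sigma=D^2g+\tau^{-1}\kappa g\,\mathrm{Id}$ is a positive semidefinite matrix-valued measure. Testing with cutoffs shows that it is finite, because $\nabla g\in L^1$. Hence
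$$\Big|\int\nabla g\cdot\Delta_vG_s\tilde q\Big|=\Big|\int\Phi:dD^2g\Big|\le\int\chi\,d\operatorname{tr}\Sigma+\frac d\tau\int\chi\kappa g=-\int\nabla\chi\cdot\xi\,g+\frac{2d}\tau\int\chi\kappa g.$$
Integrate in $x$ and $s$. By Young's inequality and Lemma 4(i),
$$|T_2|\le\frac{C\tau}{\sqrt t}\Big(\frac{\tau\|\xi\|}{\sqrt t}+\|\kappa\|\Big)\|\omega\|\le\frac{C\tau}{\sqrt t}\Big(\frac\tau t+\tau\|\xi\|^2+\|\kappa\|\Big)\|\omega\|\le C\varepsilon\|\omega\|.$$

*Step 4: return to $W_2$.* Put $\lambda_0=P_{k,n}^*\bar\nu$ and $\lambda_1=P_{k,n}^*G_\tau\nu$. Since $\|\omega\|=\|\nabla\zeta\|_{L^2(\lambda_0)}$, we have shown
$$\Big|\int\zeta\,d(\lambda_1-\lambda_0)\Big|\le C\varepsilon\|\nabla\zeta\|_{L^2(\lambda_0)}\qquad\text{for all }\zeta\in C_c^\infty.$$
We conclude as in [Pe]. By the Riesz theorem, $\lambda_1-\lambda_0=-\nabla\cdot(b\lambda_0)$ with $\|b\|_{L^2(\lambda_0)}\le C\varepsilon$. The curve $(1-s)\lambda_0+s\lambda_1$ therefore has $W_2$-speed at most $C\varepsilon/\sqrt{1-s}$ [AGS, Theorem 8.3.1]. Integrate over $s\in[0,1]$. ∎

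To prove (c), let $n\ge2n_1$ and $l=\lfloor n/2\rfloor$. Recall that $\rho_k=\mathcal J\nu_{k-1}$ and $P_{k-1,k}^*\rho_{k-1}=G_\tau\nu_{k-1}$. By (21), (13) and Lemma 9,
$$D_n\le W_2(\rho_n,P_{l,n}^*\rho_l)+\sum_{k=1}^lW_2\big(P_{k,n}^*\rho_k,P_{k-1,n}^*\rho_{k-1}\big)\le\frac{C_dh}{\sqrt{t_n}}\Big(1+\sum_{k<l}\sqrt{\delta_k}\Big).$$
By Cauchy–Schwarz and (13), each dyadic block $2^j\le k+1<2^{j+1}$ contributes at most $C\sqrt d$ to the last sum. Thus
$$D_n\le C_d\,h\,t_n^{-1/2}\log(n+1).$$
For $1\le n<2n_1$ the same bound follows from $D_n\le C\sqrt{dh}$. It also implies $h\sum_{k<n}D_k\le C_dh\sqrt{t_n}\log(n+1)$. Lemma 8 now gives (c).

## 6. Strong convergence, optimality and long times

**Proof of Theorem 1(d).** The Fisher information bound is (12). Apply it with step $t/n$ and let $n\to\infty$. By (a) and lower semicontinuity, $I(f_t)\le Cd/t^3$.

Inequality (8), used in both directions on $\mathbb R^{2d}$, gives $|\mathcal U(\mu_n)-\mathcal U(f_{t_n})|\le C\sqrt d\,t_n^{-3/2}E_n$. The other terms of $\mathcal H$ differ by at most $CmE_n$. Indeed, their integrands have gradients of linear growth, and both measures have second moment at most $Cm^2$.

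For the $L^1$ bound, convolve with a Gaussian of covariance $\varepsilon^2\mathrm{Id}$. This changes a density $\mu$ by at most $\varepsilon\|\nabla\mu\|_{L^1}\le\varepsilon\sqrt{I(\mu)}$ in $L^1$. The two convolved densities differ by at most $W_1(\mu_n,f_{t_n})/\varepsilon$. Therefore
$$\|\mu_n-f_{t_n}\|_{L^1}\le C\varepsilon\sqrt d\,t_n^{-3/2}+E_n/\varepsilon.$$
Optimize over $\varepsilon$. ∎

**Proof of Theorem 1(e).** Take $V=W=0$. First let $\mu_0$ be the Dirac mass at the origin, and put $y_n=d^{-1}\int|v|^2d\mu_n$. The corresponding quantity for $f_{t_n}$ is $y=1-e^{-2\alpha t_n}$.

The identity $\int v\cdot\xi\,d\rho_{n+1}=-d$ gives $\|\xi\|^2\ge d/y_{n+1}$. By (7),
$$y_{n+1}\le\beta^2y_n+2\tau-\tau^2/y_{n+1}.$$
In particular $y_n\le2n\tau$, and hence $y_{n+1}\le\beta^2y_n+2\tau-\tau/(2n+2)$. Using $\beta^n\ge e^{-\alpha t_n}$ and $2\tau/(1-\beta^2)\le1+\tau$, we obtain
$$y_n\le(1+\tau)y-\tfrac\tau2e^{-2\alpha t_n}\log(n+1).$$
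Since $y\le\min\{1,2\alpha t_n\}$,
$$E_n\ge\sqrt d\,(\sqrt y-\sqrt{y_n})\ge\sqrt d\,\frac{y-y_n}{2\sqrt y}\ge\sqrt d\,\tau\Big(\frac{e^{-2\alpha t_n}\log(n+1)}{4\sqrt{2\alpha t_n}}-\frac12\Big).$$
As $h\to0$, this matches (a) when $n=1$, and it matches (c) when $t_n$ is fixed.

For (b), let $\mu_0$ be a nondegenerate Gaussian whose mean velocity is a unit vector. The map $\mathcal J$ preserves the mean, because $\int\xi\,d\bar\nu=0$. So $E_n\ge\beta^n-e^{-\alpha t_n}$. For fixed $t_n=t$, this is asymptotic to $\frac12\alpha^2te^{-\alpha t}h$. ∎

**Proof of Corollary 2.** Choose $T_*\ge1$ with $Ke^{-\lambda T_*}\le1/4$, and let $N=\lceil T_*/h\rceil$. The distances $W_2(f_{jT_*},f_{(j+1)T_*})$ decay geometrically, so the second moments of $f_t$ are bounded uniformly in time.

If $t_n\ge1$, then (d), restarted at step $n-\lceil1/h\rceil$, gives $I(\mu_n)\le C'$. Restarting (b) at step $n$ then gives, for small $h$,
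$$E_{n+N}\le\tfrac14E_n+C'h(1+E_n)\le\tfrac12E_n+C'h.$$
Iterate this, using (b) or (c) on the initial time interval. ∎

## 7. The Coulomb interaction

We use two known estimates for the Coulomb kernel. For bounded probability densities in $\mathcal P_2(\mathbb R^d)$, Loeper [L] proved
$$\|\nabla W*(\varrho-\varrho')\|_{L^2}\le C'\max(\|\varrho\|_\infty,\|\varrho'\|_\infty)^{1/2}\,W_2(\varrho,\varrho'). \tag{25}$$
For $0<\theta<1$ and $0<\varepsilon\le1$, the classical potential estimate (see [MB, Chapter 4]) is
$$\operatorname{Lip}(\nabla W*\varrho)\le C'\big(\|\varrho\|_{L^1}+(1+|\log\varepsilon|)\|\varrho\|_\infty+\varepsilon^\theta[\varrho]_{C^\theta}\big). \tag{26}$$

**Proof of Theorem 3.** Suppose that $\mu_k\le M_ke^{-\lambda|v|}$. Then $\varrho_k:=\varrho[\mu_k]$ and $F_k$ are bounded, so the next step is defined. We have $\nu_k(x,v)=\beta^{-d}\mu_k(x,v/\beta+hF_k(x))$. By Lemma 6(ii), the same bound holds for $\mu_{k+1}$ with
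$$M_{k+1}=M_k\,\beta^{-d}\exp\big(\lambda h\|F_k\|_\infty+\tau\lambda^2\big). \tag{27}$$

Put $B_*=1+\sup_{t\le T}\|F[f_t]\|_\infty$. We show by induction that $\|F_n\|_\infty\le B_*$ and $E_n\le C'h$ whenever $t_n\le T$. This is clear for $n=0$. Assume that $\|F_k\|_\infty\le B_*$ for all $k<n$. By (27), $\|\varrho_k\|_\infty\le C'$ for $k\le n$.

We next bound the Lipschitz constants of the discrete forces. Let
$$\ell_k=2+\sum_{i=1}^{2d}N_r(\rho_k;e_i),$$
where $(e_i)$ is now the standard basis of $\mathbb R^{2d}$. By hypothesis $\ell_0\le C'$. Hölder's inequality in $v$ gives
$$\|\nabla\varrho_k\|_{L^r}\le\|\varrho_k\|_\infty^{1-1/r}\|\nabla_x\log\mu_k\|_{L^r(\mu_k)}\le C'\ell_k.$$
Use Morrey's inequality with $\theta=1-d/r$, and (26) with $\varepsilon^\theta=1/\ell_k$. This yields $\operatorname{Lip}F_k\le C'\log\ell_k$. By (14) and Lemma 6(i),
$$\ell_{k+1}\le(1+C'h\log\ell_k)\,\ell_k,\qquad\text{so}\qquad \log\ell_{k+1}\le(1+C'h)\log\ell_k.$$
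Hence $\operatorname{Lip}F_k\le C'$ for $k\le n$.

Together with (25) and the density bounds, this verifies the hypotheses of Proposition 7 and Lemma 8 up to step $n$, with constants independent of $n$ and $h$. Also $I(\mu_0)<\infty$, since $r>2$. Now (11), (21) and Lemma 8 give $E_n\le C'h$.

Finally, split $\nabla W$ with a smooth cutoff at radius $\varepsilon$. The inner part has $L^1$ norm at most $C'\varepsilon$, and the outer part is $C'\varepsilon^{-d}$-Lipschitz. With $\varepsilon=h^{1/(d+1)}$,
$$\|F_n-F[f_{t_n}]\|_\infty\le C'(\varepsilon+\varepsilon^{-d}E_n)\le C'h^{1/(d+1)}.$$
This is at most $1$ once $h$ is below a threshold independent of $n$, which closes the induction. ∎

**Remark (dimension three).** For $d=3$, the solution required in Theorem 3 exists for every $T$. The density $\mu_0$ is bounded, and it has all velocity moments, as one sees by splitting at $|x|=e^{\varepsilon|v|}$ with $\varepsilon$ small. For bounded data with a velocity moment of order greater than six, Bouchut [B] constructed a global solution whose force is bounded on bounded time intervals. By the superposition principle [T], it is the law of a weak solution of (2), which suffices for Lemma 8.

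To bound the spatial density, mollify this force. The resulting stochastic flow has Jacobian $e^{-\alpha dt}$. Along it, $|Y_0|\ge|Y_t|-C'-\sqrt{2\alpha}\,|\int_0^te^{\alpha s}dB_s|$, so the density at time $t$ is at most $C'e^{-\lambda|v|}$. By Girsanov's theorem the laws converge as the mollification is removed, and the bound passes to $f_t$.
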